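\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\sC}{\mathscr C}
\newcommand{\sX}{\mathscr X}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{On the semisimple locus of quantum cohomology of orbi-curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To every linear subspace $L$ of the orbifold cohomology of an orbi-curve $\sC$ we attach an explicit orbi-curve $\sC_L$. We prove that the quantum cohomology of $\sC$ is generically semisimple along $L$ iff $\sC_L$ is Fano. Ke's theorems on big and small quantum cohomology are the two extreme cases. The same criterion holds at each individual parameter, provided the associated orbi-curve is not a teardrop or a spindle. We also allow generic stabilizers, and show that Ke's conjecture on ineffective orbi-curves is true for small quantum cohomology and false for big quantum cohomology.
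\end{abstract}

\maketitle

\section{Introduction}

The genus-zero Gromov--Witten invariants of a projective manifold or orbifold define a family of algebras, parametrized by its even cohomology. The whole family is the big quantum cohomology, and the member at the origin is the small one. Semisimple members are especially useful, since the invariants of higher genus can be reconstructed there \cite{T}. Their existence is the subject of a conjecture of Dubrovin \cite{D}, in the form given in \cite{B,HMT}.

\begin{conjecture}\label{dub}
The big quantum cohomology of $X$ is generically semisimple iff $D^b(X)$ has a full exceptional collection.
\end{conjecture}

Generic semisimplicity is now known for all flag varieties \cite{LLYZ}. It is preserved by blowing up points \cite{B}, and smooth points of orbifold surfaces are treated in \cite{GS}. The origin need not be a semisimple point, as $IG(2,6)$ shows \cite{GMS}. One is thus led to ask in which directions the small quantum cohomology has to be deformed and, more precisely, which members of the family are semisimple.

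We study these questions for orbi-curves. Write $\sC=C_{\mathbf a}$ for a compact Riemann surface $C$ with points $q_1,\dots,q_r$ of orders $a_1,\dots,a_r\geq1$. It is called Fano if
\[
\chi_{orb}(\sC)=\chi_{top}(C)-\sum_\alpha(1-1/a_\alpha)>0 .
\]
Building on \cite{MT,R}, Ke \cite{K} proved that the big quantum cohomology of $\sC$ is generically semisimple iff $C=\bP^1$, and that the small one is so iff $\sC$ is Fano. Together with \cite{GL}, this gives Conjecture \ref{dub} for orbi-curves. Stokes matrices in the Fano case are computed in \cite{IT}, and Virasoro constraints are studied in \cite{H+}. We are not aware of a criterion for intermediate deformations.

Let $\phi_{\alpha i}$, $0<i<a_\alpha$, be the unit class of the twisted sector of age $i/a_\alpha$ at $q_\alpha$. A class $\bt\in H^{even}_{orb}(\sC)$, with coefficients $t^{\alpha i}$ at these classes, defines an algebra $QH_\bt(\sC)$ over $K=\bC((Q))$. We attach to $\bt$ the monic polynomials
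\begin{equation}\label{P}
P_\alpha(x)=\sum_{w=1}^{a_\alpha}P_{\alpha,w}x^w,\qquad
P_{\alpha,w}=\frac{a_\alpha}{w}\,[\zeta^{a_\alpha-w}]\exp\Big(\frac w{a_\alpha}\sum_{i}t^{\alpha i}\zeta^{a_\alpha-i}\Big),
\end{equation}
where $[\zeta^n]$ takes the coefficient of $\zeta^n$. Let $m_\alpha$ be the order of vanishing of $P_\alpha$ at $x=0$, and put
\[
\sC_\bt=C_{(m_1,\dots,m_r)} .
\]
For a linear subspace $L\subset H^{even}_{orb}(\sC)$, let $\sC_L$ be $\sC_\bt$ for general $\bt\in L$.

\begin{theorem}\label{subspace}
Let $\sC$ be an orbi-curve and $L\subset H^{even}_{orb}(\sC)$ any linear subspace. Then $QH_\bt(\sC)$ is semisimple for general $\bt\in L$ iff $\sC_L$ is Fano.
\end{theorem}

If $L$ is the whole space then $\sC_L=C$, and if $L=0$ then $\sC_L=\sC$. These are Ke's two results. If $L$ is spanned by some of the $\phi_{\alpha i}$, then $m_\alpha$ is the least positive integer of the form
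\[
a_\alpha-\sum_{i:\ \phi_{\alpha i}\in L}j_i(a_\alpha-i),\qquad j_i\in\mathbb Z_{\geq0}.
\]
For example, deforming $\bP^1_{2,3,12}$ by the single class $\phi_{3,i}$ gives a semisimple algebra exactly when $i\neq6$.

Our second result concerns individual parameters. Call an orbi-curve \emph{bad} if it is $\bP^1_{m,n}$ with $m\neq n$, that is, a teardrop or a spindle, and \emph{good} otherwise.

\begin{theorem}\label{point}
Let $\sC$ be an orbi-curve and $\bt\in H^{even}_{orb}(\sC)$.
\begin{enumerate}
\item If $\sC_\bt$ is not Fano, then $QH_\bt(\sC)$ is not semisimple. It is the product of $\prod_\alpha K[x^{\pm1}]/(P_\alpha')$ and a local algebra of dimension $2+\sum_\alpha(m_\alpha-1)$ with residue field $K$.
\item If $\sC_\bt$ is Fano and good, then $QH_\bt(\sC)$ is semisimple.
\item If $\sC_\bt$ is Fano and no $P_\alpha'$ has a multiple nonzero root, then $QH_\bt(\sC)$ is semisimple.
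\end{enumerate}
\end{theorem}

In particular, $QH_\bt(\bP^1_{\mathbf a})$ is semisimple at every point where the degree-one potential $\prod_\alpha P_{\alpha,1}$ does not vanish.

Ke conjectured in \cite{K} that an ineffective orbi-curve has generically semisimple big quantum cohomology iff its coarse space is $\bP^1$, and generically semisimple small quantum cohomology iff its rigidification is Fano. An ineffective orbi-curve $\sC$ is a $G$-gerbe over its rigidification $\sX$. The irreducible representations of $G$ form a finite \'etale cover $\widehat\sC$ of $\sX$, called the dual of $\sC$ \cite{HHPSA,TT1}. In Section 5 we use it to define $\sC_L$, which may now be disconnected.

\begin{theorem}\label{ineff}
Let $\sC$ be a connected smooth proper Deligne--Mumford curve over $\bC$.
\begin{enumerate}
\item The quantum cohomology is generically semisimple along a linear subspace $L$ iff every component of $\sC_L$ is Fano.
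\item The small quantum cohomology is generically semisimple iff $\sX$ is Fano.
\item The big quantum cohomology is generically semisimple iff every component of $\widehat\sC$ has coarse space $\bP^1$, iff $D^b(\sC)$ has a full exceptional collection.
\end{enumerate}
\end{theorem}

So the second half of Ke's conjecture holds, and so does Conjecture \ref{dub} in dimension one. The first half fails. Let $S_3$ act on an elliptic curve $E$ by $\pm1$ through the sign character. Then $[E/S_3]$ has coarse space $\bP^1$, but its dual is $\bP^1_{2,2,2,2}\sqcup E$.

The proofs start, as in \cite{K}, from Rossi's expression of the potential through Hurwitz numbers \cite{R}. At $Q=0$ the algebra has one factor at $x=0$ and one at each nonzero critical point of each $P_\alpha$. A rescaling, in the spirit of Bayer's argument \cite{B}, degenerates the first factor to the small quantum cohomology of $\sC_\bt$, to which we apply Ke's theorem on Fano orbi-curves. A degenerate critical point is split by the covers of lowest degree, which we find by an isoperimetric inequality. Along a line through the origin such points are generically absent, because the partition function of hard rods has simple zeros.

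We expect that the word ``good'' can be deleted from Theorem \ref{point}(2), but we have not proved this. The case left open is that $\sC_\bt$ is bad and some $P_\alpha'$ has a multiple nonzero root. These parameters have codimension at least two. Theorems \ref{subspace} and \ref{ineff} have no exceptions.

Section 2 collects the formulas for the quantum product. Theorems \ref{point}, \ref{subspace} and \ref{ineff} are proved in Sections 3, 4 and 5 respectively. Orbi-curves are effective until Section 5.

\section{Preliminaries}

In this section we fix notation and express the quantum product through the polynomials $P_\alpha$. For orbifold Gromov--Witten theory we refer to \cite{AGV}.

\subsection{Quantum cohomology of orbi-curves}

We may assume $r\geq1$. The space $H^{even}_{orb}(\sC)$ has a basis consisting of $1$, the point class $p$ and the $\phi_{\alpha i}$. Denote the coordinates by $t^{00},t^{01},t^{\alpha i}$. The nonzero pairings are $\eta(1,p)=1$ and $\eta(\phi_{\alpha i},\phi_{\alpha,a_\alpha-i})=1/a_\alpha$. The genus-zero potential $F$ defines the product by $\eta(u\star v,w)=\partial_u\partial_v\partial_wF$.

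The structure constants lie in $\bC[t^{\alpha i}][[Qe^{t^{01}}]]$. Hence each $\bt$ gives a finite free $\bC[[Q]]$-algebra $R_\bt$, and we put $QH_\bt(\sC)=R_\bt[Q^{-1}]$. This algebra is semisimple iff the discriminant of its trace form is nonzero. That condition is Zariski open in $\bt$ and does not involve $t^{00}$ or $t^{01}$. We set these two coordinates to zero after differentiating.

\begin{proposition}[{\cite[Proposition 1.4]{K}}]\label{ke}
If $\sC$ is Fano, then $QH_0(\sC)$ is semisimple.
\end{proposition}

In this case the small product is graded with $\deg Q>0$, so the discriminant is a monomial in $Q$. The algebra therefore stays semisimple when $Q$ is given any nonzero complex value.

\subsection{Genus-zero potential}

By a \emph{cover} we mean an isomorphism class of nonconstant maps $\varphi:\bP^1\to C$ unbranched outside the $q_\alpha$. A point $z$ over some $q_\alpha$ is called \emph{special}. We write $\alpha(z)$ for this index $\alpha$ and $e(z)$ for the ramification index. For any polynomials $P_\alpha=\sum_{w>0}P_{\alpha,w}x^w$ put
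\[
\cH(P_1,\dots,P_r;Q)=\sum_\varphi\frac{Q^{\deg\varphi}}{|\Aut\varphi|}\prod_{z\text{ special}}P_{\alpha(z),e(z)} .
\]
This vanishes unless $C=\bP^1$. Replacing one $P_\alpha(x)$ by $P_\alpha(\kappa x)$ has the same effect as replacing $Q$ by $\kappa Q$.

Fix $\alpha$, drop it from the notation, and define a coordinate $\xi$ near $x=\infty$ by
\begin{equation}\label{xi}
x=\xi\exp\Big(-\frac1a\sum_it^i\xi^{i-a}\Big).
\end{equation}
Then \eqref{P} reads
\begin{equation}\label{Pres}
wP_w=-\Res_\infty x^{-w}\,d(\xi^a).
\end{equation}
Thus $P=[\xi^a]_{>0}$, where $[\ ]_{>0}$ keeps the positive powers of $x$ in the expansion at infinity. Coefficients $[x^k]$ will also refer to this expansion.

\begin{proposition}[Milanov--Tseng \cite{MT}, Rossi \cite{R}]\label{pot}
Let $P_\alpha$ be given by \eqref{P}.
\begin{enumerate}
\item For coprime $a_1,a_2$, put $W=t^{00}+P_1(x)+P_2(Qe^{t^{01}}/x)$. The map $v\mapsto\partial_vW$ identifies the quantum cohomology of $\bP^1_{a_1,a_2}$ with the Jacobian ring of $W$ on $\bC^*$. The pairing is the sum of the residues of $uv\,dx/(x^2W')$ at the critical points.
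\item For every orbi-curve,
\[
F=\tfrac12(t^{00})^2t^{01}+\sum_\alpha A^{a_\alpha}(t^{00},t^{\alpha1},\dots,t^{\alpha,a_\alpha-1})+\cH(P_1,\dots,P_r;Qe^{t^{01}}),
\]
where the polynomial $A^a$ depends only on $a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is the mirror theorem of \cite{MT}. The flat coordinates there are the coefficients of $\log x$ as a series in $W^{-1/a_1}$, as in \eqref{xi}, and similarly at $x=0$.

For $C=\bP^1$, part (2) is formula (2) of \cite{R}, recalled in \cite[Section 3.1]{K}, with $P_{\alpha,w}$ replaced by a polynomial $\mathbf F_{a_\alpha;w}$ that counts discs in $[\bC/\mu_{a_\alpha}]$. We check that the two agree. We have $\mathbf F_{w;w}=1$, since the only disc is $\bC\to[\bC/\mu_w]$, and its $w$ automorphisms cancel the gluing factor $w$. For coprime $a_1,a_2$, put $f=xP_1'(x)$ and $h=(Q/x)P_2'(Q/x)$. Then $xW'=f-h$, and $p=h=f$ in the Jacobian ring. Moving the residues to $0$ and $\infty$ gives
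\[
\eta(p\star p,p)=\sum_{f=h}\Res\frac{fh^2}{f-h}\frac{dx}x=[x^0]fh=\sum_ww^2P_{1,w}P_{2,w}Q^w .
\]
Hence $\mathbf F_{a_1;w}\mathbf F_{a_2;w}=P_{1,w}P_{2,w}$. Apply this to $(w,b)$ and then to $(a,b)$, with $b>w$ prime to $aw$, to get the claim.

If $C$ has positive genus, only constant maps contribute, and their contribution is the same as for $\bP^1$.
\end{proof}

Put $f_\alpha=xP_\alpha'$, and let $I_\alpha$ be the span of $p$ and the $\phi_{\alpha i}$. We identify $I_\alpha$ with the span of $x,\dots,x^{a_\alpha}$ by
\[
p\mapsto f_\alpha,\qquad \phi_{\alpha i}\mapsto\partial P_\alpha/\partial t^{\alpha i}=x^i+\text{lower powers}.
\]
When $p$ is regarded as an element of $I_\alpha$, we let $\partial_p$ act on $P_\alpha$ by $x\partial_x$. On $\cH$ this has the same effect as $Q\partial_Q$.

\begin{lemma}\label{der}
For $v_1,\dots,v_n\in I_\alpha$,
\[
\partial_{v_1}\cdots\partial_{v_n}P_\alpha=(x\partial_x)^{n-1}\Big[\frac{v_1\cdots v_n}{f_\alpha^{\,n-1}}\Big]_{>0},\qquad
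\eta(v_1,v_2)=[x^0]\frac{v_1v_2}{f_\alpha}.
\]
\end{lemma}

\begin{proof}
Put $\hat f=x\,d(\xi^a)/dx=f+O(x^{-1})$. Define $\ell_v$ linearly by $\ell_p=1$ and $\ell_{\phi_i}=\xi^{i-a}/a$. Differentiating \eqref{Pres} at fixed $\xi$ gives
\[
\partial_{v_1}\cdots\partial_{v_n}P_w=w^{n-1}[x^w]\,\hat f\ell_{v_1}\cdots\ell_{v_n}.
\]
Computing residues in the coordinate $\xi$ gives $[x^0]\hat f\ell_v=0$ and $[x^0]\hat f\ell_u\ell_v=\eta(u,v)$. The case $n=1$ now shows that $\hat f\ell_v=v+O(x^{-1})$, so $\ell_v=v/f+O(x^{-a-1})$. Hence $\hat f\ell_{v_1}\cdots\ell_{v_n}=v_1\cdots v_n/f^{n-1}+O(x^{-1})$, which proves both formulas.
\end{proof}

Write $u\cdot v$ for the product at $Q=0$, and define $\Theta$ by
\[
\eta(v_1\star v_2,v_3)=\eta(v_1\cdot v_2,v_3)+\Theta(v_1,v_2,v_3).
\]
Then $\Theta$ vanishes if an argument is $1$. For $v_j\in I_{\alpha_j}$ the chain rule gives
\begin{equation}\label{chain}
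\Theta(v_1,v_2,v_3)=\sum d^n\cH(P_{B_1},\dots,P_{B_n}).
\end{equation}
The sum is over the partitions of $\{1,2,3\}$ into blocks $B_1,\dots,B_n$ on each of which $\alpha_j$ is constant. For a block $B$ with index $\alpha$, the polynomial $P_B=(\prod_{j\in B}\partial_{v_j})P_\alpha$ is viewed as a variation of $P_\alpha$.

\subsection{The algebra in degree zero}

By Proposition \ref{pot}(2), $I_\alpha\cdot I_\beta=0$ for $\alpha\neq\beta$, and the product on $I_\alpha$ can be computed on the teardrop $\bP^1_{a_\alpha}$. By Proposition \ref{pot}(1), the algebra of the teardrop has the single relation $xf_\alpha=Q$. So $I_\alpha=x\bC[x]/(xf_\alpha)$ as a ring.

Write $f_\alpha=x^{m_\alpha}g_\alpha$. Choose $\kappa_\alpha$ with $\kappa_\alpha^{m_\alpha}=P_{\alpha,m_\alpha}$, so that $g_\alpha(0)=m_\alpha\kappa_\alpha^{m_\alpha}\neq0$, and put $\kappa=\prod_\alpha\kappa_\alpha$. The ring $I_\alpha$ is the direct sum of two ideals. The first is spanned by
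\[
u_{\alpha i}=(\kappa_\alpha x)^ig_\alpha(x)/g_\alpha(0),\qquad1\leq i\leq m_\alpha,
\]
and $u_{\alpha,m_\alpha}=p/m_\alpha$. The second is
\[
O_\alpha=\operatorname{span}(x^{m_\alpha+1},\dots,x^{a_\alpha})\cong\bC[x]/(g_\alpha)=\bC[x^{\pm1}]/(P_\alpha').
\]
Let $O=\prod_\alpha O_\alpha$, with unit $e_O$, and put $e_M=1-e_O$. We obtain an orthogonal decomposition $R_\bt/QR_\bt=M\times O$. By Hensel's lemma it lifts to
\[
R_\bt=\widetilde M\times\widetilde O .
\]

The algebra $M$ has the basis $e_M$, $u_{\alpha i}$ ($i<m_\alpha$), $p$. We give these vectors the \emph{weights} $\omega=0$, $i/m_\alpha$, $1$. We give weight $0$ to the monomial basis of $O$. Modulo vectors of larger weight, $u_{\alpha i}\cdot u_{\alpha j}$ equals $u_{\alpha,i+j}$, and it vanishes if $i+j>m_\alpha$. Thus the weights filter $M$, and two basis vectors are orthogonal if their weights add up to more than $1$. The associated graded algebra of $M$, with its pairing, is the Chen--Ruan cohomology of $\sC_\bt$, with $u_{\alpha i}$ corresponding to $\phi_{\alpha i}$. It follows that the vector $b^\vee$ dual to a basis vector $b$ of $M$ is a combination of basis vectors of $M$ of weight at least $1-\omega(b)$.

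\section{Quantum cohomology at a point}

In this section we prove Theorem \ref{point}. We fix $\bt$ and put $\chi=\chi_{orb}(\sC_\bt)$.

\subsection{Degree estimates}

Let $C=\bP^1$. A cover of degree $d$ has $(r-2)d+2$ special points by the Riemann--Hurwitz formula. Therefore
\begin{equation}\label{RH}
d\chi=2+\sum_{z\text{ special}}\Big(\frac{e(z)}{m_{\alpha(z)}}-1\Big).
\end{equation}

\begin{lemma}\label{est}
Let $v_1,v_2,v_3$ be basis vectors of total weight $\omega$, and suppose that $Q^d$ occurs in $\Theta(v_1,v_2,v_3)$.
\begin{enumerate}
\item If all $v_j$ have positive weight, then $d\chi\geq\omega-1$. The part with $d\chi=\omega-1$ is the corresponding value of $\Theta$ for $\sC_\bt$ at the origin, with $Q$ replaced by $\kappa Q$.
\item If some $v_j$ has weight zero, then $d\chi>\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a variation $V$ of $P_\alpha$, put $\wt V=(\operatorname{ord}_0V)/m_\alpha$, which is positive. A term of $d^n\cH(V_1,\dots,V_n)$ comes from a cover with $n$ distinguished special points, which carry coefficients of the $V_k$. The other special points carry coefficients of the $P_\alpha$, so they satisfy $e(z)\geq m_{\alpha(z)}$. By \eqref{RH},
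\begin{equation}\label{basic}
d\chi\geq2+\sum_{k=1}^n(\wt V_k-1).
\end{equation}
Equality holds exactly for the terms that use only the lowest monomials of the $V_k$ and the $P_\alpha$.

(1) Consider a block $B$ consisting of $u_{\alpha i_1},\dots,u_{\alpha i_s}$, and put $k=\sum_j i_j-(s-1)m_\alpha$. By Lemma \ref{der},
\[
P_B=m_\alpha^{1-s}(x\partial_x)^{s-1}\big[(\kappa_\alpha x)^kg_\alpha(x)/g_\alpha(0)\big]_{>0}.
\]
Hence
\begin{equation}\label{block}
\wt P_B-1\geq\sum_{j\in B,\ \omega(v_j)>0}(\omega(v_j)-1),
\end{equation}
and the inequality follows from \eqref{chain} and \eqref{basic}. For $\sC_\bt$ at the origin, the corresponding polynomials are $x^{m_\alpha}$ and $m_\alpha^{1-s}(x\partial_x)^{s-1}[x^k]_{>0}$. After the substitution $x\mapsto\kappa_\alpha x$, these are precisely the parts of $P_\alpha$ and $P_B$ that contribute in the case of equality.

(2) We may replace $e_M$ by $-e_O$, so that all arguments of weight zero lie in $O$. Elements of $O_\alpha$ vanish to order greater than $m_\alpha$, and $u_{\alpha i}/f_\alpha$ is a multiple of $x^{i-m_\alpha}$. So \eqref{block} holds strictly for a block with exactly one argument in $O$. If no block has more than one, we get $d\chi>\omega$, because at most two arguments have positive weight.

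Otherwise, use $\wt P_B>0$ for the block with several arguments in $O$. If the remaining block is a single vector of positive weight, then \eqref{basic} gives $d\chi>\omega$. In all other cases it gives $d\chi>1\geq\omega$.
\end{proof}

\subsection{The non-Fano case}

Suppose $\chi\leq0$. Then $\Theta(v_1,v_2,v_3)$ vanishes if some $v_j$ has weight zero, or if the total weight exceeds $1$. For $C=\bP^1$ this follows from Lemma \ref{est}, and otherwise $\Theta=0$. So multiplication by elements of $O$ is undeformed, and
\[
QH_\bt(\sC)=(M\otimes K,\star)\times(O\otimes K).
\]
For basis vectors $b,b'$ of $M$, the product $b\star b'$ is orthogonal to all basis vectors of weight greater than $1-\omega(b)-\omega(b')$. Hence it is a combination of vectors of weight at least $\omega(b)+\omega(b')$. The vectors of positive weight therefore span a nilpotent ideal of codimension one in $M\otimes K$. This ideal contains $p$. This proves Theorem \ref{point}(1).

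\subsection{The Fano case}

\begin{proposition}\label{main}
If $\chi>0$, then $\widetilde M[Q^{-1}]$ is semisimple.
\end{proposition}

\begin{proof}
Put $\epsilon=Q^{1/\chi}$ and adjoin a root of $Q$, so that all powers of $\epsilon$ below are defined. Let $\Lambda$ be the lattice spanned by the rescaled basis vectors $\epsilon^{-\omega(b)}b$. With $\omega_j=\omega(b_j)$, its structure constants are
\[
\epsilon^{\omega_3-\omega_1-\omega_2}\big(\eta(b_1\cdot b_2,b_3^\vee)+\Theta(b_1,b_2,b_3^\vee)\big).
\]
The first summand is regular at $\epsilon=0$, where it gives the product of $O$ with the Chen--Ruan ring of $\sC_\bt$.

Consider the second summand, and note that $Q^d=\epsilon^{d\chi}$. If $b_3\in O$, it tends to zero by Lemma \ref{est}(2). If $b_3\in M$, expand $b_3^\vee$ in basis vectors of weight at least $1-\omega_3$. The terms with an argument of weight zero again tend to zero. By Lemma \ref{est}(1), the others are regular, and their limit is the quantum correction in the small product of $\sC_\bt$ at $Q=\kappa$.

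So $\Lambda$ is a subring. Its reduction is $M'\times O$, where $M'$ is the small quantum cohomology of $\sC_\bt$ at $Q=\kappa$. The unit of $\widetilde M$ is congruent to $e_M$ modulo $QR_\bt$, and $R_\bt\subset\Lambda$. Hence this idempotent reduces to the unit of $M'$. By Proposition \ref{ke}, the factor of $\Lambda$ that it cuts out has invertible discriminant.
\end{proof}

If no $P_\alpha'$ has a multiple nonzero root, then $O$ is semisimple, and so is $\widetilde O[Q^{-1}]$. This proves Theorem \ref{point}(3).

\subsection{The spherical case}

Now let $\sC_\bt$ be Fano and good. Then $\sC_\bt=[\bP^1/\Gamma]$ for a group $\Gamma$ of rotations, of order $d_0=2/\chi$. The analytic part of the next proof is Ding's argument for the Liouville equation; see \cite{CL}.

\begin{lemma}\label{iso}
Let $\varphi$ be a cover with $e(z)\geq m_{\alpha(z)}$ at all special points but at most one. Then $\deg\varphi\geq d_0$. If equality holds, then $\varphi$ is the quotient map by $\Gamma$.
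\end{lemma}

\begin{proof}
Put the exceptional point, if there is one, at $\infty$. The round metric descends to $\bP^1/\Gamma$. Its pull-back by $\varphi$ has curvature $1$, area $A=4\pi\deg\varphi/d_0$, and cone angles $2\pi e(z)/m_{\alpha(z)}$. Write it as $e^{2u}|dz|^2$. The function $u$ tends to $-\infty$ at $\infty$ and at every finite point with $e(z)>m_{\alpha(z)}$. Elsewhere it is real analytic and satisfies $\Delta u=-e^{2u}$.

Let $V(s)$ and $\ell(s)$ be the Euclidean area and perimeter of $\{u>s\}$, and put $A(s)=\int_{u>s}e^{2u}$. For almost every $s$, the divergence theorem and the coarea formula give
\[
A(s)=\int_{u=s}|\nabla u|,\qquad-A'(s)=e^{2s}\int_{u=s}|\nabla u|^{-1}.
\]
By the Cauchy--Schwarz and isoperimetric inequalities,
\[
-A(s)A'(s)\geq e^{2s}\ell(s)^2\geq4\pi e^{2s}V(s).
\]
Integrating over $s\in\mathbb R$ gives $A^2/2\geq2\pi A$. So $A\geq4\pi$, that is, $\deg\varphi\geq d_0$.

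If some finite point has $e(z)>m_{\alpha(z)}$, then $\{u>s\}$ is not a disc for $s\ll0$, and the inequality is strict. So in the case of equality, $e(z)=m_{\alpha(z)}$ at all finite special points, and by \eqref{RH} at all special points. Then $\varphi$ is the universal cover of $\sC_\bt$.
\end{proof}

\begin{lemma}\label{pclass}
The image of $p$ in $\widetilde O$ is $Q^{d_0}\pi$, where $\pi\in\widetilde O$ reduces in each $O_\alpha$ to $c_\alpha x^{-m_\alpha}$ with $c_\alpha\neq0$.
\end{lemma}

\begin{proof}
Let $o\in O_\alpha$ and $v\in I_\beta$. We have $p\cdot o=0$ and
\[
\eta(p\star o,v)=Q\partial_Q\big(d^2\cH(o,v)+\delta_{\alpha\beta}\,d\cH(\partial_o\partial_vP_\alpha)\big).
\]
Since $o$ vanishes to order greater than $m_\alpha$, Lemma \ref{iso} applies to every cover that contributes. Hence $p\star o\in Q^{d_0}R_\bt$. In degree $d_0$ only the quotient map occurs. It has $e(z)=m_{\alpha(z)}$ at all special points, so it does not contribute to $d^2\cH(o,v)$. By Lemma \ref{der}, the coefficient of $Q^{d_0}$ is
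\[
\delta_{\alpha\beta}\,c_\alpha\,[x^{m_\alpha}]\,\frac{ov}{f_\alpha},\qquad c_\alpha\neq0 .
\]
For $v\in O_\alpha$, the form $x^{-m_\alpha}ov\,dx/(xf_\alpha)$ has no pole at $0$. Summing residues at the roots of $g_\alpha$, we see that this coefficient is $c_\alpha\eta(x^{-m_\alpha}o,v)$, with the product taken in $O_\alpha$. Finally, apply this to the components of $e_O$, whose image in $\widetilde O$ is congruent to $1$ modulo $Q$.
\end{proof}

The last step uses a form of the Lagrangian property of the spectral cover; compare \cite{HMT}.

\begin{proposition}\label{outer}
If $\sC_\bt$ is Fano and good, then $\widetilde O[Q^{-1}]$ is semisimple.
\end{proposition}

\begin{proof}
It suffices to treat the factor of $\widetilde O$ at a root $x_0$ of $g_\alpha$ of multiplicity $k\geq2$. Let $\tau$ be a formal displacement of the twisted coordinates, and put $S=\bC[[\tau,Q]]$. The factor extends to a factor of the big quantum cohomology over $S$. Choosing a lift $y$ of $x-x_0$, we write it as $S[y]/(h)$, where $h$ is a Weierstrass polynomial of degree $k$. By Section 2.3, $h|_{Q=0}$ is a unit multiple of $f_\alpha(x_0+y;\bt+\tau)$.

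Put $\partial=\partial/\partial t^{\alpha1}$, $\phi=\phi_{\alpha1}$ and $D=Q\partial_Q$. Since $\partial f_\alpha=x$ and $x_0\neq0$, the derivative $\partial h$ is a unit of $S[[y]]$. In particular, $h$ has distinct roots in an algebraic closure of the fraction field of $S$.

Represent $p$ and $\phi$ by polynomials in $S[y]$ of degree less than $k$. A root $y_c$ of $h$ gives a projector $\Pi$ of rank one commuting with $p\star$ and $\phi\star$. The potential gives $\partial(p\star)=D(\phi\star)$, and hence
\[
\partial\big(p(y_c)\big)=\tr\big(\Pi\,\partial(p\star)\big)=\tr\big(\Pi\,D(\phi\star)\big)=D\big(\phi(y_c)\big).
\]
Substituting $\partial y_c=-\partial h/h_y$ and $Dy_c=-Dh/h_y$, we obtain
\begin{equation}\label{lag}
p_y\,\partial h\equiv\phi_y\,Dh+h_y(\partial p-D\phi)\pmod h .
\end{equation}

Now set $\tau=0$, and suppose that $h$ has a multiple root $y_1(Q)$. It is a Puiseux series without constant term. The polynomials $h$, $h_y$ and $Dh$ vanish at $y_1$, so $p_y(y_1)=0$ by \eqref{lag}. On the other hand, Lemma \ref{pclass} gives $p=Q^{d_0}\pi$ with $\pi\equiv c_\alpha(x_0+y)^{-m_\alpha}$ modulo $(Q,y^k)$. As $k\geq2$, the derivative $\pi_y$ is a unit. This is a contradiction.
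\end{proof}

Propositions \ref{main} and \ref{outer} prove Theorem \ref{point}(2).

\section{Quantum cohomology along a subspace}

In this section we prove Theorem \ref{subspace}. For real $s\geq0$ put
\[
T_s(z)=\sum_{0\leq j\leq s}\frac{(s-j)^j}{j!}z^j,
\]
and put $T_s=0$ for $s<0$. This is the part of the argument where hard rods enter: $T_s$ is their partition function on an interval of length $s$. We adapt the positivity argument of Heilmann and Lieb \cite{HL} for matching polynomials.

\begin{lemma}\label{rods}
For $s>1$, the roots of $T_s$ are real and simple.
\end{lemma}

\begin{proof}
For real polynomials $A,B$ and $z\in\bC$ put
\[
\{A,B\}=\frac{A(z)B(\bar z)-A(\bar z)B(z)}{z-\bar z},
\]
read as $A'B-AB'$ for real $z$. Then $\{A,A\}=0$, $\{zA,A\}=|A|^2$ and $\{zA,zB\}=|z|^2\{A,B\}$. For $0\leq s<s'\leq s+1$ we have $T_{s'}=T_s+z\int_{s-1}^{s'-1}T_\sigma\,d\sigma$. Hence
\[
\{T_{s'},T_s\}=\int_{s-1}^{s'-1}\{zT_\sigma,T_s\}\,d\sigma,\qquad
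\{zT_s,T_{s'}\}=|T_s|^2+|z|^2\int_{s-1}^{s'-1}\{T_s,T_\sigma\}\,d\sigma .
\]
We claim that for all such pairs and all $z$, the second expression is positive, and the first is nonnegative, and positive if $s'>1$.

Use induction on $\lceil s+s'\rceil$. The integrands vanish for $\sigma<0$. For the other $\sigma$ in $(s-1,s'-1)$, the induction hypothesis applies to the pair $(\sigma,s)$. This gives the claim for the first expression. In the second, $|T_s|^2=1$ if $s\leq1$ or $z=0$, and otherwise the integral term is positive.

Thus $\{T_s,T_{s-1}\}$ is positive everywhere for $s>1$. But it would vanish at a nonreal root or a multiple root of $T_s$.
\end{proof}

\begin{lemma}\label{ray}
Fix $\bt$ and $\alpha$. For all but finitely many $s\in\bC$, the nonzero roots of $f_\alpha(x;s\bt)$ are simple.
\end{lemma}

\begin{proof}
Put $a=a_\alpha$ and $U=\sum_it^{\alpha i}\zeta^{a-i}$. If $U=0$ there are no nonzero roots. Otherwise let $c\zeta^b$ be the lowest term of $U$, so that $0<b<a$. With $v=1/x$, formula \eqref{P} gives
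\[
Z(s,v):=\frac{f_\alpha(x;s\bt)}{ax^a}=\sum_{n=0}^{a-1}v^n\,[\zeta^n]\exp\big((1-n/a)sU\big).
\]
The coefficient of $s^j$ is divisible by $v^{jb}$, and it vanishes if $jb\geq a$. So $Z$ is a polynomial in $v$ and $z=sv^b$, of degree at most $J=\lceil a/b\rceil-1$ in $z$. At $v=0$ this polynomial is $T_{a/b}(bcz/a)$. The latter has degree exactly $J$, and its roots are simple by Lemma \ref{rods}.

Hence $Z(s,v)$ has no repeated factor involving $s$. It has no nonconstant factor in $\bC[v]$, since $Z(0,v)=1$. So the curve $Z=0$ is reduced, and therefore so are all but finitely many of its fibres over the $s$-line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{subspace}]
If $\sC_L$ is not Fano, apply Theorem \ref{point}(1) at a general point of $L$. If it is Fano, choose $\bt\in L$ at which all $m_\alpha$ take their general values. For all but finitely many $s$ we have $\sC_{s\bt}=\sC_L$. By Lemma \ref{ray} and Theorem \ref{point}(3), $QH_{s\bt}(\sC)$ is semisimple for some $s$. Since semisimplicity is an open condition, the theorem follows.
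\end{proof}

\section{Ineffective orbi-curves}

In this section we prove Theorem \ref{ineff}. Let $\sC\to\sX$ be the rigidification, which is an \'etale $G$-gerbe over an effective orbi-curve \cite{BN}. Let $\sZ_j$ be the components of $\widehat\sC$, and $n_j$ their degrees over $\sX$. For an irreducible representation $V$ of $G$ put $\nu=\dim V/|G|$. This is a constant $\nu_j$ on $\sZ_j$.

We need the case of curves, in genus zero, of the decomposition predicted in \cite{HHPSA,TT1}. Tang and Tseng \cite{TT2} proved the decomposition for gerbes with trivial band by counting lifts of stable maps. Our bands may be nontrivial, so we carry out their method in the case at hand.

\subsection{Characters}

Let $(x,\gamma)$ be a point of the inertia stack $I\sX$. The automorphisms over $\gamma$ of a lift of $x$ form a coset $G_\gamma$ of $G$. If $\gamma$ fixes the class of an irreducible representation $V$, there is a map $\rho:G_\gamma\to GL(V)$ with $\rho(ghg')=g\rho(h)g'$ for $g,g'\in G$. It is unique up to a scalar. Put $\rho^-(h)=\rho(h^{-1})^{-1}$ on $G_{\gamma^{-1}}$. Then
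\begin{gather}
\sum_{h\in G_\gamma}\nu\tr\rho(h)\;\rho(h)^{-1}=\mathrm{id}_V,\label{o1}\\
\#\{g\in G:ghg^{-1}h'=1\}=\sum_{V\text{ fixed by }\gamma}\tr\rho(h)\,\tr\rho^-(h')\label{o2}
\end{gather}
for $h\in G_\gamma$ and $h'\in G_{\gamma^{-1}}$. The first identity is Schur orthogonality. Both sides of the second compute the trace of $g\mapsto h'gh$ on $\bC[G]=\bigoplus\operatorname{End}V$. The functions $\tr\rho$ form a basis of the $G$-conjugation invariant functions on $G_\gamma$. Indeed, they span by \eqref{o2}, and they lie in distinct isotypic components for left translation.

We fix the scalars as follows. Choose an ordinary point $z_j\in\sZ_j$. The orbifold $\sZ_j\setminus z_j$ is aspherical, and its fundamental group is a free product of cyclic groups. An invariant irreducible representation of $G$ extends over any cyclic extension of $G$. So $V$ extends to a local system $\mathbb V_j$ on $\sC\times_\sX(\sZ_j\setminus z_j)$. Over a disc around $z_j$ the gerbe is trivial, and a loop around $z_j$ acts on $\mathbb V_j$ by a scalar, which we call $\lambda_j^{-1}$.

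The action of the stabilizers on $\mathbb V_j$ selects $\rho$ at each point of $I\sZ_j$, compatibly with $\rho\mapsto\rho^-$. Over $z_j$ we take for $\rho$ the representation $V$ itself. The fibres of $I\widehat\sC$ and $I\sC$ over $(x,\gamma)$ are the set of $\gamma$-fixed $V$ and the groupoid $[G_\gamma/G]$. So the assignment $V\mapsto\psi_V=\nu\tr\rho$ identifies the direct images on $I\sX$ of their constant sheaves. It induces an isomorphism
\[
\Phi:\bigoplus_jH^*(I\sZ_j)\longrightarrow H^*(I\sC)
\]
that preserves degrees. It preserves units because $\sum_V\nu\tr_V$ is the delta function of $1\in G$.

\subsection{Genus-zero invariants}

Let $\varphi:\Sigma\to\sX$ be a twisted stable map of genus zero with $n\geq1$ markings. Given positive integers $\mathbf k$ at the nodes and markings, let $\Sigma_{\mathbf k}\to\Sigma$ be the twisted curve with orders multiplied by $\mathbf k$. Consider the groupoid of representable lifts $\tilde\varphi:\Sigma_{\mathbf k}\to\sC$, for all $\mathbf k$. Such a lift has a monodromy $h_i\in G_{\gamma_i}$ at the $i$-th marking, defined up to conjugation by $G$.

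\begin{lemma}\label{count}
For irreducible representations $V_i$ fixed by $\gamma_i$,
\[
\sum_{\tilde\varphi}\frac1{|\Aut\tilde\varphi|}\prod_i\psi_{V_i}(h_i)=\sum_j\sum_{\hat\varphi}\nu_j^2\lambda_j^{\deg\hat\varphi}.
\]
Here $\hat\varphi$ runs over the lifts $\Sigma\to\sZ_j$ of $\varphi$ with value $V_i$ at the $i$-th marking for all $i$.
\end{lemma}

\begin{proof}
First let $\Sigma$ be smooth. Over the complement of the markings, the pulled-back gerbe has as fundamental group an extension $E$ of $\langle c_1,\dots,c_n\mid c_1\cdots c_n\rangle$ by $G$. The coset over $c_i$ is identified with $G_{\gamma_i}$. The sections of this gerbe form the groupoid of tuples $h_i\in G_{\gamma_i}$ with $h_1\cdots h_n=1$, modulo conjugation by $G$. Each section extends uniquely to a representable lift, the order at the $i$-th marking being the order of $h_i$ in the stabilizer in $\sC$. So the left side is $|G|^{-1}$ times the coefficient of $1$ in $\theta_1\cdots\theta_n$, where
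\[
\theta_i=\sum_{h\in G_{\gamma_i}}\psi_{V_i}(h)\,h\in\bC[E].
\]

The element $\theta_i$ commutes with $G$ and is unchanged by multiplication by the central idempotent of $V_i^*$. So the product vanishes unless all $V_i$ are the same representation $V$. In that case $V$ is fixed by every $c_i$. This is exactly the condition for $\hat\varphi$ to exist, and $\hat\varphi$ is then unique, say with target $\sZ_j$.

Suppose $\hat\varphi$ is not constant at $z_j$. We may assume that all preimages of $z_j$ are marked, by adding markings that carry the delta function $\sum_V\psi_V$. Then $\hat\varphi^*\mathbb V_j$ is a representation of $E$. On $G_{\gamma_i}$ it equals $\lambda_j^{-e_i}\rho$, where $e_i$ is the multiplicity of the marking in $\hat\varphi^*z_j$. If $\hat\varphi$ is constant at $z_j$, the trivial gerbe provides such a representation with all $e_i=0$. By \eqref{o1}, $\theta_i$ acts on the dual representation by $\lambda_j^{e_i}$. So $\theta_1\cdots\theta_n$ is $\lambda_j^{\deg\hat\varphi}$ times the idempotent of $V^*$. The coefficient of $1$ in this idempotent is $(\dim V)^2/|G|$, which gives the formula.

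If $\Sigma$ is nodal, a lift consists of lifts on the components and an isomorphism at each node. By \eqref{o2}, the number of such isomorphisms is $\sum_V\nu^{-2}\psi_V(h)\psi_V(h')$, where $h,h'$ are the monodromies on the two branches. Apply the smooth case to each component. The surviving terms are the lifts of all of $\Sigma$ to $\widehat\sC$. There is one more component than there are nodes, so the total power of $\nu_j$ is $2$.
\end{proof}

\begin{proposition}\label{dec}
The map $\Phi$ identifies the quantum product of $\sC$ at $\Phi((\bt_j)_j)$ with the product of those of the $\sZ_j$ at $\bt_j$, the Novikov variable of $\sZ_j$ being $\lambda_jQ^{n_j}$.
\end{proposition}

\begin{proof}
Write $\cK(-)$ for the stacks of $n$-pointed twisted stable maps of genus zero and fixed degree over $\sX$. Let $\mathfrak M$ be the stack of such twisted curves, and $\mathfrak N$ the stack of partial coarsenings $\Sigma_{\mathbf k}\to\Sigma$. By the local description in \cite{O}, $\mathfrak M$ is smooth and the source map $\mathfrak N\to\mathfrak M$ is \'etale. For fixed $\mathbf k$, the target map is locally the root construction of order $k_e$ along the divisor of each node $e$. It is therefore flat, of local degree one.

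Form $\cK(\sX)\times_{\mathfrak M}\mathfrak N$ using the target map. Since $\sC\to\sX$ is \'etale, lifts deform uniquely. So the map from $\cK(\sC)$ to this fibre product is \'etale, and its fibres are the groupoids of representable lifts. The tangent bundle of $\sC$ is pulled back from $\sX$, and the derived direct image of $\mathcal O_{\Sigma_{\mathbf k}}$ is $\mathcal O_\Sigma$. Hence the relative obstruction theory of $\cK(\sC)$ is the pull-back of that of $\cK(\sX)$. Virtual classes commute with flat base change \cite[Proposition 7.2]{BF}. So $[\cK(\sC)]^{vir}$ is the flat pull-back of $[\cK(\sX)]^{vir}$. The same is true for the finite \'etale map $\cK(\widehat\sC)\to\cK(\sX)$.

Both maps to $\cK(\sX)$ are proper and flat with finite fibres. Summing over a fibre with local degrees defines a trace from the direct image of $\bC$ to $\bC$. The integral of a class over a pulled-back cycle equals the integral of its trace over the original cycle.

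Regard the insertions as classes on $I\sX$ with coefficients in the sheaf $\mathcal F$ of Section 5.1, the common direct image of the constant sheaves. The two traces then give two maps of sheaves $\bigotimes_iev_i^*\mathcal F\to\bC$ on $\cK(\sX)$. By Lemma \ref{count} they agree on stalks, once the second is weighted by $\nu_j^2\lambda_j^{\deg\hat\varphi}$. Hence
\[
\langle\Phi v_1,\dots,\Phi v_n\rangle^\sC_{0,n,d}=\sum_{j:\ n_j\mid d}\nu_j^2\lambda_j^{d/n_j}\langle v_1|_{\sZ_j},\dots,v_n|_{\sZ_j}\rangle^{\sZ_j}_{0,n,d/n_j}.
\]
Taking $n=3$, $d=0$ and $v_3=1$ shows that the pairings differ by the same factors $\nu_j^2$. These factors cancel in the product.
\end{proof}

\subsection{Proof of Theorem \ref{ineff}}

Proposition \ref{dec} shows in particular that $QH_\bt(\sC)$ is defined for every even class $\bt$. For a linear subspace $L$, let $L_j$ be the projections of $\Phi^{-1}L$, and define
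\[
\sC_L=\bigsqcup_j(\sZ_j)_{L_j}.
\]
A general point of $L$ projects to a general point of each $L_j$. The substitution $Q\mapsto\lambda_jQ^{n_j}$ does not affect the vanishing of a discriminant. So part (1) follows from Theorem \ref{subspace}.

Taking $L=0$ gives part (2), because $\chi_{orb}(\sZ_j)=n_j\chi_{orb}(\sX)$. Taking for $L$ the whole space gives the first equivalence in part (3).

For the second equivalence, recall that the monodromy of $\mathbb V_j$ at $z_j$ is scalar. So $\mathbb V_j\otimes\mathcal O$ extends to a vector bundle on $\sC\times_\sX\sZ_j$, which is algebraic by GAGA. Pulling back, tensoring with these bundles and pushing forward defines a functor
\[
\prod_j\operatorname{Coh}(\sZ_j)\longrightarrow\operatorname{Coh}(\sC).
\]
\'Etale locally on $\sX$, it is inverse to the decomposition of a $G$-sheaf into isotypic components. So it is an equivalence, as in \cite{TT1}. Exceptional objects are indecomposable, so $D^b(\sC)$ has a full exceptional collection iff every $D^b(\sZ_j)$ has one. By \cite{GL} and \cite[Corollary 1.3]{K}, this happens iff every $\sZ_j$ has coarse space $\bP^1$. \qed

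\end{document}
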